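# The Tits preorder of an affine masure

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of Rousseau's theorem that the Tits cones of the apartments of an ordered affine masure define a preorder on the whole masure. The proof uses the Iwasawa property, the axiom (MAO) and elementary facts on Coxeter groups. It needs no residual building, no twinning and no Bruhat order.*

**Résumé.** *Nous démontrons brièvement le théorème de Rousseau selon lequel les cônes de Tits des appartements d'une masure affine ordonnée définissent un préordre global. La preuve repose sur la propriété d'Iwasawa, l'axiome (MAO) et des faits élémentaires sur les groupes de Coxeter ; elle se passe d'immeubles résiduels, de jumelage et d'ordre de Bruhat.*

## Introduction.

Masures, or hovels, replace Bruhat-Tits buildings in the study of Kac-Moody groups over valued fields. They were constructed by Stéphane Gaussent and Guy Rousseau [Gaussent-Rousseau-08] and axiomatized in [Rousseau-11]. Two points of a masure need not lie in a common apartment, and the main substitute for this missing property is the following theorem [Rousseau-11; th. 5.9]. Write $x\le y$ when some apartment contains $x$ and $y$ and has $y-x$ in its Tits cone. Then, in an ordered affine masure, $x\le y\le z$ implies $x\le z$. The same holds for the open Tits cone.

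We prove this theorem in its original generality. The Coxeter group is arbitrary, the walls need not be discrete, the coroots need not be independent, and neither thickness nor a group action is assumed. The other theorems of that article, on buildings at infinity and on Kac-Moody examples, are neither used nor reproved.

Rousseau's proof extends that of [Gaussent-Rousseau-08; th. 6.9]. It first constructs apartments and isomorphisms adapted to pairs of local facets, and deduces that the residue at a point is a twin building. An inequality from [Abramenko-96] then shows that retracted segments are positively folded for the Bruhat order. A double induction concludes, on a finite set of roots and on the number of pieces of a subdivision. Later accounts quote this theorem, up to the recent [Hébert-26; 4.6.2], and we know of no other proof for abstract masures. A related group-theoretic statement, that the Cartan double cosets form a semigroup, is proved with highest weight modules in [Braverman-Kazhdan-Patnaik-16; appendix A]; see also [Bouthier-Vasserot-25; 3.3]. That method requires a group and its representations.

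We keep the guiding idea of Gaussent and Rousseau: move $y$ towards $z$, keeping $x$ in a sector with vertex at the moving point, and control the process by an integer. Two things change. First, the integer is attached to a sector germ and not to the pair of segments. One extremal choice and one simple reflection then replace the double induction. Second, we only need an inequality between lengths. It follows in a few lines from a second retraction, centred at a sector germ of the opposite sign, and this removes the whole theory of residues.

In § 1 we fix the notation for apartments. In § 2 we extract the Iwasawa property from the axioms (2.2) and recall, with proofs, its standard consequences for retractions. The argument itself is in § 3: the length inequality is 3.1 and the theorem is 3.2.

## § 1. Affine apartments

**1.1. The vectorial Weyl group and the Tits cone**

We work in the setting of [Rousseau-11; 1.1]. Thus $V$ is a finite-dimensional real vector space and $(\alpha_i)_{i\in I}$ is a finite free family of linear forms on $V$. The Coxeter group $W^v\subset GL(V)$, with length function $\ell$, is generated by reflections $r_i$ in the hyperplanes $\ker\alpha_i$. Put
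$$C=\{v\in V\mid \alpha_i(v)\ge 0\ \text{ for all } i\},\qquad V_0=\bigcap_i\ker\alpha_i,\qquad \mathcal T=\bigcup_{w\in W^v}wC .$$
Note that $C$ is the *closed* fundamental chamber. The interior of the *Tits cone* $\mathcal T$ is denoted by $\mathcal T^\circ$. We use three classical facts, *cf.* [Bourbaki-68; V § 4] or [Humphreys-90; ch. 5].

a) The cone $\mathcal T$ is convex, so $\mathcal T+\mathcal T^\circ\subset\mathcal T^\circ$. The chambers $wC$ have non-empty interior, and $W^v$ permutes them simply transitively.

b) The pointwise fixer of $C\cap\ker\alpha_i$ in $W^v$ is $\{1,r_i\}$.

c) If $\alpha_i$ takes a negative value on $wC$, then $\ell(r_iw)<\ell(w)$.

For $v\in\mathcal T$ put $n(v)=\min\{\ell(w)\mid v\in wC\}$. By c),
$$\alpha_i(v)<0\quad\Longrightarrow\quad n(r_iv)<n(v).\tag{1}$$

**1.2. Apartments, charts and sectors**

The model apartment $\mathbb A$ is an affine space under $V$, equipped with real and imaginary walls. Its Weyl group $W$ consists of affine maps with linear part in $W^v$. An *apartment of type* $\mathbb A$ is a set $A$ with a $W$-orbit of bijections $\mathbb A\to A$. An *isomorphism* of apartments is a bijection respecting these orbits.

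A *chart* of $A$ is the inverse of one of these bijections, followed by an affine map $\mathbb A\to V$ with linear part in $W^v$. Two charts of $A$ differ by an element of $W^v\ltimes V$. An isomorphism followed by a chart is a chart.

For $x,y\in A$ we write $x\le_A y$ if $y-x\in\mathcal T$ in a chart, and $x\mathrel{\mathring{\le}}_A y$ if $y-x\in\mathcal T^\circ\cup\{0\}$. The choice of chart does not matter.

A positive (resp. negative) *closed sector* with vertex $p$ is the inverse image of $C$ (resp. $-C$) under a chart sending $p$ to $0$. Its *germ* $\mathfrak Q$ is the filter generated by its translates. We denote this closed sector by $p+\mathfrak Q$. If $W^v$ is finite, each germ has both signs, and we regard the sign as part of the data.

**1.3. Facets and chimneys**

These notions, from [Rousseau-11; 1.7 to 1.12], serve only to state the axioms and to prove 2.2. A set *contains* a filter if it includes one of its members. A map *fixes* a filter if it fixes one of its members pointwise.

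Half-spaces are bounded by real or imaginary walls, and an intersection of half-spaces involves at most one for each root. As in the definition of masures, we are in the moderately imaginary case, so all half-spaces are invariant under $V_0$.

The *enclosure* $cl(F)$ of a filter $F$ is generated by those members of $F$ which are intersections of closed half-spaces. Given a point $p$ and a vectorial facet $F^v$, the *facet* $F(p,F^v)$ is generated by those intersections of open or closed half-spaces which contain a neighbourhood of $p$ in $p+F^v$.

A *chimney* is a filter $cl(F+F^v)$, where $F$ is a facet and $F^v$ a vectorial facet. Its *germ* is generated by the members of the filters $cl(F+\xi+F^v)$, for $\xi\in\overline{F^v}$. The chimney is *splayed* if $F^v$ has a finite fixer in $W^v$. It is *solid* if the direction of its affine span has a finite fixer. Sector germs are germs of splayed chimneys, with $F^v$ a chamber.

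## § 2. Affine masures

**Definition 2.1.** [Rousseau-11; 2.1 and 2.3] An *ordered affine masure* is a set $\mathcal I$, covered by subsets called apartments, which satisfies the following axioms.

(MA1) Each apartment is equipped with a structure of apartment of type $\mathbb A$.

(MA2) Let $F$ be a point, a germ of a preordered interval, a generic ray or a solid chimney of an apartment $A$. If an apartment $A'$ contains $F$, some isomorphism $A\to A'$ fixes $cl_A(F)$.

(MA3) Let $\mathfrak R$ be the germ of a splayed chimney, and $F$ a facet or the germ of a solid chimney. Some apartment contains both.

(MA4) If two apartments $A,A'$ contain such $\mathfrak R$ and $F$, some isomorphism $A\to A'$ fixes $cl_A(\mathfrak R\cup F)$.

(MAO) If $x,y\in A\cap A'$ and $x\le_Ay$, the segments $[x,y]_A$ and $[x,y]_{A'}$ coincide.

From now on $\mathcal I$ is such a masure. The cases of intervals and rays in (MA2) will not be needed.

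**Lemma 2.2** (Iwasawa property). *Let $A$ be an apartment and $p\in A$.*

(Iw1) *Let $\mathfrak q$ be a closed sector of $A$ with vertex $p$, and $\mathfrak Q$ any sector germ of $\mathcal I$. There is an isomorphism from $A$ onto an apartment containing $\mathfrak Q$ which fixes a neighbourhood of $p$ in $\mathfrak q$.*

(Iw2) *Let $\mathfrak Q$ be a sector germ of $A$, and $A'$ an apartment containing $p$ and $\mathfrak Q$. There is an isomorphism $A\to A'$ which fixes $p+\mathfrak Q$.*

**N.B.** After this lemma, the axioms (MA2), (MA3) and (MA4) are never used again.

**Proof.** 1) Write the interior of $\mathfrak q$ as $p+C^v$, and consider the chimney $\mathfrak r=cl(F(p,C^v)+V_0)$. Each member of $\mathfrak r$ includes a closed set containing all points of $p+C^v$ near $p$. It therefore includes a neighbourhood of $p$ in $\mathfrak q$. In particular $\mathfrak r$ spans $A$, so it is solid; it is also its own germ. Now (MA3) gives an apartment containing $\mathfrak Q$ and $\mathfrak r$, and (MA2) gives the isomorphism.

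2) Half-spaces being $V_0$-invariant, each member of $cl_A(\{p\})$ is a member of the facet $F=F(p,V_0)$. So $A'$ contains $F$, by (MA2). By (MA4), some isomorphism $A\to A'$ fixes a closed convex set containing $p$ and a translate of $p+\mathfrak Q$. Such a set contains $p+\mathfrak Q$. ∎

**2.3. Retractions** *cf.* [Rousseau-11; 2.6]

Let $\mathfrak Q$ be a sector germ. By (Iw2), it is a sector germ of the same sign in every apartment containing it. By (Iw1), every point $p\in\mathcal I$ lies in such an apartment. By (Iw2) again, the set $p+\mathfrak Q$ does not depend on that apartment. Thus
$$\text{every apartment containing } p \text{ and } \mathfrak Q \text{ contains } p+\mathfrak Q.\tag{2}$$

Fix a chart $\kappa$ of one apartment containing $\mathfrak Q$. Each apartment $A$ containing $\mathfrak Q$ has a chart $\kappa_A$ which agrees with $\kappa$ on a member of $\mathfrak Q$, by (Iw2). It is unique, because a sector has non-empty interior. If $p\in A\cap A'$ and $\varphi:A\to A'$ is given by (Iw2), uniqueness gives $\kappa_{A'}\circ\varphi=\kappa_A$, so $\kappa_{A'}(p)=\kappa_A(p)$.

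These charts therefore glue to a map $\mathcal I\to V$, the *retraction with centre $\mathfrak Q$ extending $\kappa$*. Its restriction to each apartment containing $\mathfrak Q$ is a chart.

When $\mathfrak Q$ is negative, we choose $\kappa$ so that $\mathfrak Q$ becomes the germ of $-C$, and denote the retraction by $\rho_{\mathfrak Q}$. By 1.1.a it is well defined up to an additive constant. If $x$ and $p$ lie in one apartment containing $\mathfrak Q$, then
$$x\in p+\mathfrak Q\quad\Longleftrightarrow\quad\rho_{\mathfrak Q}(p)-\rho_{\mathfrak Q}(x)\in C.\tag{3}$$

**Lemma 2.4.** *cf.* [Gaussent-Rousseau-08; sect. 4.4] *Let $B$ be an apartment and $y\le_Bz$. Let $\sigma:[0,1]\to B$ be the affine path from $y$ to $z$, and $\mathfrak Q$ a negative sector germ.*

*1) There are numbers $0=t_0<\dots<t_m=1$, apartments $A_1,\dots,A_m$ containing $\mathfrak Q$, and isomorphisms $B\to A_j$ fixing $\sigma([t_{j-1},t_j])$.*

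*2) The path $\rho_{\mathfrak Q}\circ\sigma$ is affine on each $[t_{j-1},t_j]$, with velocity in $\mathcal T$. The vector $\rho_{\mathfrak Q}(z)-\rho_{\mathfrak Q}(y)$ lies in $\mathcal T$. It lies in $\mathcal T^\circ$ if $y\mathrel{\mathring{\le}}_Bz$ and $y\neq z$.*

**Proof.** For each $t$, the segments $[y,\sigma(t)]_B$ and $[\sigma(t),z]_B$ lie in closed sectors with vertex $\sigma(t)$. So (Iw1) provides isomorphisms of the required kind for a small interval on each side of $t$. Compactness of $[0,1]$ gives 1).

On each piece, $\rho_{\mathfrak Q}$ agrees with a chart of $B$. The velocity is therefore $W^v$-conjugate to $z-y$, read in any chart of $B$. Finally $\rho_{\mathfrak Q}(z)-\rho_{\mathfrak Q}(y)$ is a convex combination of these velocities. ∎

**2.5. The relations $\le$ and $\mathring{\le}$**

Suppose $y\le_Bz$, and let $A$ be another apartment containing $y$ and $z$. Apply 2.4.2 with $\mathfrak Q$ in $A$. Since $\rho_{\mathfrak Q}$ is a chart on $A$, we get $y\le_Az$. In the same way, $y\mathrel{\mathring{\le}}_Bz$ implies $y\mathrel{\mathring{\le}}_Az$.

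We may therefore write $y\le z$ (resp. $y\mathrel{\mathring{\le}}z$) when some apartment contains $y$ and $z$ and the relation holds there. These relations induce $\le_A$ and $\mathring{\le}_A$ on each apartment $A$. Since $\mathcal T$ is the union of the closed chambers,
$$x\le y\quad\Longleftrightarrow\quad x\in y+\mathfrak Q\ \text{ for some negative sector germ }\mathfrak Q.\tag{4}$$

## § 3. The preorder

Let $y\le z$ be distinct points of an apartment $B$, and let $\sigma:[0,1]\to B$ be the affine path from $y$ to $z$. For a negative sector germ $\mathfrak Q$ and $t\in[0,1[$, put
$$n_{\mathfrak Q}(t)=n(\xi),\qquad\text{where }\xi\in\mathcal T\text{ is the right derivative of }\rho_{\mathfrak Q}\circ\sigma\text{ at }t.$$

**Proposition 3.1.** *The function $n_{\mathfrak Q}$ is non-increasing.*

**Remark.** This is the numerical part of the positive folding property of [Kapovich-Millson-08], [Gaussent-Rousseau-08; prop. 6.1] and [Rousseau-11; 5.8]. Step 1) below is the classical observation that a retraction does not lengthen galleries. Step 2) uses (MAO) as in the proof of [Rousseau-11; 5.4].

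**Proof.** Take a subdivision as in 2.4. The function is constant on each $[t_{j-1},t_j[$. So let $t=t_j$ with $0<j<m$, and let $\xi,\xi'$ be the velocities of $\rho_{\mathfrak Q}\circ\sigma$ before and after $t$. We must show that $n(\xi')\le n(\xi)$.

Put $p=\sigma(t)$ and normalize $\rho_{\mathfrak Q}(p)=0$. Let $\kappa$ and $\kappa'$ be the restrictions of $\rho_{\mathfrak Q}$ to $A_j$ and $A_{j+1}$. As $\xi'\in\mathcal T$, there is a *positive* sector germ $\mathfrak Q^+$ of $A_{j+1}$ such that $p+\mathfrak Q^+$ contains $\sigma([t,t_{j+1}])$. Let $\tau:\mathcal I\to V$ be the retraction with centre $\mathfrak Q^+$ extending $\kappa'$.

1) For each $w\in W^v$, (Iw1) gives an apartment $E_w$ containing $\mathfrak Q^+$, and an isomorphism $\varphi_w:A_j\to E_w$ fixing a neighbourhood of $p$ in $\kappa^{-1}(-wC)$. The chart $\tau\circ\varphi_w$ of $A_j$ sends $p$ to $0$, so it equals $g_w\circ\kappa$ for some $g_w\in W^v$. Thus
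$$\tau\circ\kappa^{-1}=g_w\quad\text{on a neighbourhood of }0\text{ in }-wC.$$

By (2), the sector $\kappa^{-1}(-C)=p+\mathfrak Q$ also lies in $A_{j+1}$, where $\tau=\rho_{\mathfrak Q}$. Hence $g_1=1$.

The linear maps $g_w$ and $g_{wr_i}$ agree near $0$ on the common face $-w(C\cap\ker\alpha_i)$, hence on all of it. By 1.1.b, $g_{wr_i}w\in g_ww\,\{1,r_i\}$, and so $g_{wr_i}wr_i\in g_ww\,\{1,r_i\}$. Induction on $\ell(w)$ gives
$$\ell(g_ww)\le\ell(w)\qquad\text{for all }w\in W^v.$$

2) Choose $w$ with $\xi\in wC$ and $\ell(w)=n(\xi)$. For small $\varepsilon>0$, the apartment $E_w$ contains $a=\sigma(t-\varepsilon)$, and $\tau(a)=-\varepsilon g_w\xi$. It also contains $p$ and $\mathfrak Q^+$. By (2) it therefore contains $b=\sigma(t+\varepsilon)$, and $\tau(b)=\varepsilon\xi'$.

Since $a\le_Bb$, the axiom (MAO) shows that $p$ lies strictly between $a$ and $b$ in $E_w$. As $\tau$ is a chart on $E_w$ and $\tau(p)=0$, the vector $\xi'$ is a positive multiple of $g_w\xi$. Hence $\xi'\in g_wwC$, and
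$$n(\xi')\le\ell(g_ww)\le\ell(w)=n(\xi).\qquad∎$$

**Theorem 3.2.** *In an ordered affine masure, the relations $\le$ and $\mathring{\le}$ are preorders. If $x\le y\le z$, then $x$ and $z$ lie in a common apartment and $x\le z$. If moreover $x\mathrel{\mathring{\le}}y$ with $x\ne y$, or $y\mathrel{\mathring{\le}}z$ with $y\ne z$, then $x\mathrel{\mathring{\le}}z$.*

**Proof.** Reflexivity is clear. We may assume $y\neq z$ and use the path $\sigma$ above.

1) Consider the pairs $(t,\mathfrak Q)$, with $t\in[0,1[$ and $\mathfrak Q$ a negative sector germ, such that $x\in\sigma(t)+\mathfrak Q$. By (4) there is one with $t=0$. **Choose such a pair with $n_{\mathfrak Q}(t)$ minimal.** We show that $x\in z+\mathfrak Q$, which gives $x\le z$ by (4).

Write $\rho=\rho_{\mathfrak Q}$ and take a subdivision for $\mathfrak Q$ as in 2.4. Let
$$J=\{u\in[0,1]\mid x\in\sigma(u)+\mathfrak Q\}.$$
If $x\notin A_j$, then $J\cap[t_{j-1},t_j]$ is empty, by (2). If $x\in A_j$, it is defined by the condition $\rho(\sigma(u))-\rho(x)\in C$, by (3). So $J$ is closed and has a greatest element $s\ge t$.

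2) Suppose that $s<1$, say $t_{j-1}\le s<t_j$. Then $x\in A_j$. Put $v=\rho(\sigma(s))-\rho(x)\in C$, and let $\xi$ be the velocity of $\rho\circ\sigma$ on this piece. By maximality of $s$, we have $v+\varepsilon\xi\notin C$ for all small $\varepsilon>0$. As $I$ is finite, some $i\in I$ satisfies
$$\alpha_i(v)=0\qquad\text{and}\qquad\alpha_i(\xi)<0.$$

Let $\mathfrak Q'$ be the negative sector germ of $A_j$ which $\rho$ sends to the germ of $-r_iC$. On $A_j$ we have $\rho_{\mathfrak Q'}=r_i\circ\rho$, up to a constant. Since $r_iv=v\in C$, (3) gives $x\in\sigma(s)+\mathfrak Q'$. Thus $(s,\mathfrak Q')$ is one of our pairs. But (1) and 3.1 give
$$n_{\mathfrak Q'}(s)=n(r_i\xi)<n(\xi)=n_{\mathfrak Q}(s)\le n_{\mathfrak Q}(t),$$
contrary to minimality. Hence $s=1$ and $x\in z+\mathfrak Q$.

3) On an apartment containing $z$ and $\mathfrak Q$, and therefore $x$, the map $\rho$ is a chart. We have
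$$\rho(z)-\rho(x)=\big(\rho(z)-\rho(y)\big)+\big(\rho(y)-\rho(x)\big).$$
By 2.4.2 both terms lie in $\mathcal T$. Under the additional hypothesis one of them lies in $\mathcal T^\circ$, and then so does the sum. This proves the last assertion, and with it the transitivity of $\mathring{\le}$. ∎

**Remarks 3.3.**

1) The proof is effective. Start with any negative germ $\mathfrak Q$ such that $x\in y+\mathfrak Q$. Follow $\sigma$ as far as $x$ stays in the sector, replace the germ by the adjacent germ $\mathfrak Q'$ of step 2), and repeat. After at most $n_{\mathfrak Q}(0)$ replacements, one reaches a sector with vertex $z$ which contains $x$.

2) The theorem holds for any set covered by apartments of type $\mathbb A$ which satisfies (Iw1), (Iw2) and (MAO). In particular, we never need an apartment containing two prescribed sector germs.

3) The axiom (MAO) is used once, in step 2) of 3.1. For Kac-Moody root data with free families of simple roots and coroots, Auguste Hébert has shown that it follows from the other axioms [Hébert-20]. We have not used that result.

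## References.

Peter ABRAMENKO
[96] *Twin buildings and applications to S-arithmetic groups*, Lecture Notes in Math. **1641** (Springer, 1996).

Nicolas BOURBAKI
[68] *Groupes et algèbres de Lie*, chapitres IV, V, VI (Hermann, 1968).

Alexis BOUTHIER and Eric VASSEROT
[25] On the geometric Satake equivalence for Kac-Moody groups, arXiv:2510.11466.

Alexander BRAVERMAN, David KAZHDAN and Manish PATNAIK
[16] Iwahori-Hecke algebras for $p$-adic loop groups, *Invent. Math.* **204** (2016), 347-442.

Stéphane GAUSSENT and Guy ROUSSEAU
[08] Kac-Moody groups, hovels and Littelmann paths, *Ann. Inst. Fourier* **58** (2008), 2605-2657.

Auguste HÉBERT
[20] A new axiomatics for masures, *Canad. J. Math.* **72** (2020), 732-773; arXiv:1710.09272.
[26] Masures associated with split Kac-Moody groups over valued fields, arXiv:2604.15943.

James E. HUMPHREYS
[90] *Reflection groups and Coxeter groups* (Cambridge University Press, 1990).

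Michael KAPOVICH and John J. MILLSON
[08] A path model for geodesics in Euclidean buildings and its applications to representation theory, *Groups Geom. Dyn.* **2** (2008), 405-480.

Guy ROUSSEAU
[11] Masures affines, *Pure Appl. Math. Q.* **7** (2011), 859-921. The numbering used here is that of arXiv:0810.4241 (October 2008).
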